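\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title[Alexandrov Theorem for log-convex weights]{Alexandrov Theorem for log-convex weights by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof by reflection of the Alexandrov theorem for $\lambda$-self expanders. The argument extends to every smooth radially symmetric log-convex weight in Euclidean and hyperbolic space, which answers a question of Johne and Silini.
\end{abstract}

\maketitle

\section{Introduction}

Round spheres are the only closed, connected and embedded hypersurfaces of constant mean curvature in Euclidean and hyperbolic space. There are two classical routes to this theorem. A.~D.~Aleksandrov \cite{Al56,Al62} reflected the hypersurface in moving planes and applied the maximum principle. Later R.~Reilly \cite{Re}, A.~Ros \cite{Ro}, and S.~Montiel and A.~Ros \cite{MR} gave proofs by integral inequalities, and in 2013 S.~Brendle \cite{Br13} carried the second approach over to warped products.

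For a smooth positive weight $\rho$ the role of the mean curvature is played by
\[
 H_\rho = H + \langle D\log\rho,\nu\rangle ,
\]
which is constant on critical points of the weighted area at fixed weighted volume. If $\rho$ is radially symmetric and log-convex on $\R^{n+1}$, then centered balls are minimizers by a theorem of G.~Chambers \cite{Ch}, and one may ask for all embedded critical points. For the expander weight $\exp(\alpha|x|^2)$ the solutions of $H_\rho=\lambda$ are called $\lambda$-self expanders. In 2026 F.~Johne and L.~Silini \cite[Theorem 1.1]{JS} and, independently, J.~Bai and C.~Xia \cite{BX1} classified the closed embedded ones.

\begin{theorem}[Alexandrov Theorem for $\lambda$-self expanders] \ \\
Let $\alpha>0$ and $\lambda\in\R$. A closed, connected and embedded hypersurface of $\R^{n+1}$ with $H+2\alpha\langle x,\nu\rangle=\lambda$ is a round sphere centered at the origin.
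\label{Theorem:Expander}
\end{theorem}

Embeddedness is necessary, by examples of M.~Qi \cite{Qi}. The known proofs combine a weighted Minkowski formula with the equality case of a weighted Heintze--Karcher inequality. In \cite{JS,BX1} this inequality comes from a monotone quantity along the normal flow of a conformal metric, followed up to the cut locus. A subsequent proof by J.~Bai and C.~Xia \cite{BX2} obtains it from a Dirichlet problem and a weighted Reilly formula.

In this work we return to the first route, and use no integral formula, flow or auxiliary equation. The reflection in the plane $\{x_1=t\}$ does not preserve the weight if $t>0$, but the error has a favourable sign: the reflected cap has weighted mean curvature $\lambda-4\alpha t\nu_1\le\lambda$. Hence a moving plane cannot stop before it reaches the origin, and Theorem \ref{Theorem:Expander} follows.

One further observation gives the general result in the simply connected space form $M^{n+1}_\kappa$ of curvature $\kappa\le0$. We write $r$ for the distance from an origin $o$.

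\begin{theorem}[Alexandrov Theorem for log-convex weights] \ \\
Let $n\ge1$, $\kappa\le0$, and let $\rho=\exp(\psi(r))$ be a smooth weight on $M^{n+1}_\kappa$ with $\psi''\ge0$. Then every closed, connected and embedded hypersurface with constant $H_\rho$ is a geodesic sphere. It is centered at $o$, unless it lies in a closed ball about $o$ on which $\rho$ is constant.
\label{Theorem:General}
\end{theorem}

F.~Johne and L.~Silini \cite[Theorem 1.2]{JS} treat nonconstant weights with $\psi'\ge0$ and
\begin{equation}
 A_\kappa := \frac{d}{dr}\left(\psi''+\frac{(\psi')^2}{2}+(n+1)\frac{\cs_\kappa}{\sn_\kappa}\,\psi'+\kappa n\psi\right)\ge0 ,
 \label{equation:A}
\end{equation}
and ask whether log-convexity suffices. Their weights satisfy $\psi''\ge0$, and even $\psi''>0$ on $(0,\infty)$ unless $\rho$ is constant near $o$ (Proposition \ref{Proposition:Convexity}). So Theorem \ref{Theorem:General} contains their result and answers their question. The exceptional case is omitted in \cite{JS}, but it appears in \cite{BX1} and does occur under \eqref{equation:A}, see Appendix \ref{Appendix:Convexity}.

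The further observation is the following. We move planes from all directions at once and look at the first one to stop. This plane can still be rotated about $o$, and the resulting first order condition says that $\sn_\kappa(r)\sin\theta$ takes the same value at the two touching points, where $\theta$ is the angle between $\nu$ and the radial direction. Hence both factors of $H_\rho-H=\psi'(r)\cos\theta$ are at least as large at the outer point as at the inner one. This is the sign that the maximum principle needs.

Reflection in all hyperplanes outside a ball, and the gradient bound it implies (Lemma \ref{Lemma:Critical}\,(2) below), were used for geometric flows by B.~Chow and R.~Gulliver \cite{CG} and by W.~Feldman and I.~Kim \cite{FK}; see T.~Bourni, J.~Espinar and A.~Mishra \cite{BEM} for hyperbolic space. We locate the critical plane by maximizing a function of two points, in the spirit of the arguments surveyed in \cite{Br14}. Our contribution is the sign of the error term and the angle comparison of Lemma \ref{Lemma:Angle}. The method does not yield the Heintze--Karcher inequalities of \cite{JS,BX1,BX2}, and it does not apply to the general warped products of \cite{BX1}.

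Section 2 fixes notation and recalls the maximum principle. Section 3 contains two lemmas on the critical hyperplane, which involve neither the weight nor the curvature of the hypersurface. In Section 4 we prove Theorem \ref{Theorem:Expander}, and Theorem \ref{Theorem:General} for strictly convex $\psi$; this covers all weights of \cite{JS} that are not constant near $o$. Appendix \ref{Appendix:Nonstrict} removes strictness, and Appendix \ref{Appendix:Convexity} discusses condition \eqref{equation:A}.

\section{Preliminaries}

We write $M=M^{n+1}_\kappa$. Let $\sn=\sn_\kappa$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\cs=\cs_\kappa=\sn'$ and $X=\sn(r)\,\partial_r$. In Euclidean space $X$ is the position vector.

Throughout, $\Sigma$ is a smooth, closed, connected and embedded hypersurface. It bounds a bounded open set $\Omega$ with outward unit normal $\nu$, and $H=\operatorname{div}^\Sigma\nu$. The signed distance $u$ from $\Sigma$ is taken negative in $\Omega$; it is smooth near $\Sigma$, and $Du=\nu$ on $\Sigma$. Let $\theta\in[0,\pi]$ be the angle between $\nu$ and $\partial_r$, with $\theta(o)=0$ if $o\in\Sigma$. Smoothness of $\rho$ gives $\psi'(0)=0$, so $\psi'\ge0$ if $\psi$ is convex, and on all of $\Sigma$
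\begin{equation}
 H_\rho=H+\psi'(r)\cos\theta .
 \label{equation:Hrho}
\end{equation}

A \emph{hyperplane} $Q$ is a complete totally geodesic hypersurface, and $R_Q$ is the reflection in $Q$. If $o\notin Q$, then $Q^+$ denotes the open side of $Q$ not containing $o$. For $z\in Q^+$ we have $r(R_Qz)<r(z)$ and $\dist(o,Q)<r(z)$. If $e\in T_zM$ is a unit vector with $\langle X,e\rangle>0$ and $Q$ is the hyperplane through $z$ orthogonal to $e$, then $e$ points into $Q^+$, and by the law of sines
\begin{equation}
 \sn(\dist(o,Q))=\langle X,e\rangle .
 \label{equation:Sine}
\end{equation}

A \emph{rotation field} $K$ is the generator of the isometries $g_s$ that fix $o$, turn a given two-plane in $T_oM$ by the angle $s$, and fix its orthogonal complement. We have $K\perp\partial_r$ and $|K|\le\sn(r)$, and every vector of length $\sn(r)$ orthogonal to $\partial_r$ is a value of some rotation field. Hence, with $X^\parallel$ the part of $X$ tangent to $\Sigma$,
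\begin{equation}
 m:=\sn(r)\sin\theta=|X^\parallel|=\max_K\,\langle K,\nu\rangle .
 \label{equation:m}
\end{equation}

Near $y\in\Sigma$ we use coordinates $(\zeta,h)$, where $\zeta\in\R^n$ are normal coordinates about $y$ on the hyperplane tangent to $\Sigma$ at $y$, and $h$ is the signed distance from this hyperplane in the direction $\nu(y)$. We write $H[v]$ for the mean curvature of the graph $h=v(\zeta)$ with respect to the upward normal.

\begin{lemma}[Touching principle] \ \\
Let $U\subseteq\R^n$ be an open ball or half ball centered at $0$. Let $v,\bar v\in C^\infty(\overline U)$ vanish at $0$ together with their gradients, and suppose $w=v-\bar v\ge0$.
\begin{enumerate}
 \item If $U$ is a ball, then $H[\bar v](0)\ge H[v](0)$.
 \item If $H[\bar v]\le H[v]+C(w+|Dw|)$ in $U$ for some constant $C$, then $w\equiv0$.
\end{enumerate}
\label{Lemma:Touching}
\end{lemma}

\begin{proof}
We have $H[v]=-a^{ij}(\zeta,v,Dv)v_{ij}+b(\zeta,v,Dv)$ with smooth coefficients and $(a^{ij})>0$. So (1) follows from $D^2w(0)\ge0$. In (2) we get $a^{ij}w_{ij}\le C'(w+|Dw|)$. By the strong maximum principle and Hopf's boundary point lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, a nonnegative solution of this inequality with $w(0)=0$ and $Dw(0)=0$ vanishes identically.
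\end{proof}

\section{Geometric observations for the critical hyperplane}

In this section we assume only that $\Sigma$ is not a sphere centered at $o$, that is, $r$ is not constant on $\Sigma$.

\begin{lemma}[Critical hyperplane] \ \\
There exist $t>0$ and a hyperplane $P$ with $\dist(o,P)=t$ such that the following hold.
\begin{enumerate}
 \item If $Q$ is a hyperplane with $\dist(o,Q)\ge t$, then $R_Q(\Omega\cap Q^+)\subseteq\Omega$.
 \item If $z\in\Sigma$ and $e\in T_zM$ is a unit vector with $\langle X,e\rangle\ge\sn(t)$, then $\langle\nu,e\rangle\ge0$.
 \item For $R=R_P$ the contact set $\Gamma=\{x\in\Sigma: Rx\in\Sigma,\ R_*\nu(x)=\nu(Rx)\}$ is not empty.
\end{enumerate}
\label{Lemma:Critical}
\end{lemma}

\begin{proof}
Let $P(x,y)$ be the perpendicular bisector of $x$ and $y$, and define
\[
 t=\sup\left\{\dist(o,P(x,y)) : x\in\overline\Omega,\ y\notin\Omega,\ r(y)<r(x)\right\}.
\]
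There are such pairs on $\Sigma$, so $0<t\le\max_{\overline\Omega}r$.

(1) Suppose $x\in\Omega\cap Q^+$ and $y=R_Qx\notin\Omega$. Move $Q$ slightly away from $o$ to a hyperplane $Q'$. Then $x'=R_{Q'}y$ still lies in $\Omega$, and the pair $(x',y)$ contradicts the definition of $t$.

(2) If $\langle\nu,e\rangle<0$, then $\exp_z(se)\in\Omega$ and $\exp_z(-se)\notin\Omega$ for small $s>0$. By \eqref{equation:Sine} this contradicts (1).

(3) Take a maximizing sequence with $x_k\to x\in\overline\Omega$, $y_k\to y\notin\Omega$ and $P(x_k,y_k)\to P$. Then $x\in\overline{P^+}$ and $y=Rx$. If $x\in P^+$, then (1) gives $x,y\in\Sigma$ and $R\Omega\subseteq\Omega$ near $y$, so $x\in\Gamma$. If $x\in P$, then $x=y\in\Sigma$, and the direction from $y_k$ to $x_k$ converges to the unit normal $e$ of $P$ at $x$ pointing into $P^+$. From $u(x_k)\le0\le u(y_k)$ we get $\langle\nu,e\rangle\le0$. By \eqref{equation:Sine} and (2) we have $\langle\nu,e\rangle=0$, so again $x\in\Gamma$.
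\end{proof}

The set $\Gamma$ is closed and invariant under $R$. Let $x\in\Gamma\cap\overline{P^+}$. Near $y=Rx$ we write $\Sigma$ and $R\Sigma$ as the graphs of functions $v$ and $\bar v$. By part (1) we have $w=v-\bar v\ge0$ on the following set $U$, so that Lemma \ref{Lemma:Touching} applies.
\begin{itemize}
 \item If $x\in P^+$, then $U$ is a small ball.
 \item If $x\in P$, we choose $\zeta=(\zeta_1,\zeta')$ such that $P^+=\{\zeta_1>0\}$. Then $\bar v(\zeta)=v(-\zeta_1,\zeta')$, and $U$ is the half $\{\zeta_1<0\}$ of a small ball.
\end{itemize}
In both cases $w\equiv0$ on $U$ implies that $x$ and $y$ are interior points of $\Gamma$ in $\Sigma$.

This is all that Theorem \ref{Theorem:Expander} requires. For general weights we add the following comparison.

\begin{lemma}[Angle comparison at contact points] \ \\
Let $x\in\Gamma\cap\overline{P^+}$ and $y=Rx$. Then $\cos\theta(x)>0$. Moreover:
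\begin{enumerate}
 \item If $x\in P^+$, then $m(x)=m(y)$ and $\cos\theta(x)\ge|\cos\theta(y)|$.
 \item If $x\in P$ and $e\in T_x\Sigma$ is the unit normal of $P$ pointing into $P^+$, then $\partial_er>0$ and $\partial_e\cos\theta>0$.
\end{enumerate}
\label{Lemma:Angle}
\end{lemma}

\begin{proof}
Since $r(x)\ge t$, Lemma \ref{Lemma:Critical}\,(2) applied to the vector $\partial_r$ gives $\cos\theta(x)\ge0$.

(1) Let $K$ be a rotation field with flow $g_s$. The map $g_s^{-1}Rg_s$ is the reflection in the hyperplane $g_s^{-1}P$, which also has distance $t$ from $o$. So Lemma \ref{Lemma:Critical}\,(1) gives
\begin{equation}
 u(g_s^{-1}Rg_sx)\le0 \quad\text{for small } |s| ,
 \label{equation:Rotation}
\end{equation}
with equality at $s=0$. Differentiating there we obtain
\[
 0=\langle\nu(y),R_*K(x)-K(y)\rangle=\langle K,\nu\rangle(x)-\langle K,\nu\rangle(y).
\]
Thus $m(x)=m(y)$ by \eqref{equation:m}. As $r(y)<r(x)$, it follows that $\sin\theta(x)\le\sin\theta(y)$ and $\sin\theta(x)<1$. Together with $\cos\theta(x)\ge0$ this proves the claims.

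(2) We have $m\le\sn(t)$ on $\Sigma$: otherwise the vector $X^\parallel/m$, tilted slightly towards $-\nu$, would violate Lemma \ref{Lemma:Critical}\,(2). At $x$ we have $m\ge\langle X,e\rangle=\sn(t)$ by \eqref{equation:Sine}. Therefore $\partial_er>0$, and $m^2=\sn^2(r)(1-\cos^2\theta)$ has a positive maximum at $x$. The equation $\partial_e(m^2)=0$ reads
\[
 \cos\theta\;\partial_e\cos\theta=\frac{\cs(r)}{\sn(r)}\,\sin^2\theta\;\partial_er>0 .
\]
As $\cos\theta(x)\ge0$, both factors on the left are positive.
\end{proof}

\section{Proof of the Alexandrov Theorem}

In both proofs we suppose that $H_\rho=\lambda$ and that $\Sigma$ is not a centered sphere, and we use the notation of Section 3.

\begin{proof}[Proof of Theorem \ref{Theorem:Expander}] \ \\
After a rotation $P=\{z\in\R^{n+1}: z_1=t\}$. For $z\in\Sigma$ the weighted mean curvature of $R\Sigma$ at $Rz$ is
\begin{equation}
 H(z)+2\alpha\langle Rz,R_*\nu(z)\rangle=\lambda-4\alpha t\,\nu_1(z).
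 \label{equation:Reflected}
\end{equation}
If $z_1\ge t$, this is at most $\lambda$ by Lemma \ref{Lemma:Critical}\,(2). On a graph the term $2\alpha\langle z,\nu\rangle$ is a smooth function of $(\zeta,v,Dv)$, so at every point of $\Gamma\cap\overline{P^+}$ we obtain $H[\bar v]\le H[v]+C(w+|Dw|)$ in $U$. By Lemma \ref{Lemma:Touching}\,(2) the set $\Gamma$ is open, and hence $\Gamma=\Sigma$. Now \eqref{equation:Reflected} gives $\nu_1\equiv0$, which fails where $z_1$ is maximal on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:General} for strictly increasing $\psi'$] \ \\
Choose $x\in\Gamma\cap\overline{P^+}$ and let $y=Rx$.

Suppose $x\in P^+$. Then $r(x)>r(y)$, and Lemma \ref{Lemma:Angle} gives
\[
 \psi'(r(x))\cos\theta(x)>\psi'(r(y))\cos\theta(x)\ge\psi'(r(y))\cos\theta(y).
\]
By \eqref{equation:Hrho} we get $H[\bar v](0)=H(x)<H(y)=H[v](0)$, contradicting Lemma \ref{Lemma:Touching}\,(1).

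Suppose $x\in P$. By Lemma \ref{Lemma:Angle} the functions $r$ and $\cos\theta$ on $\Sigma$ are positive and strictly increasing in $\zeta_1$ near $x$. So $H=\lambda-\psi'(r)\cos\theta$ is strictly decreasing in $\zeta_1$ there, and
\begin{equation}
 H[\bar v](\zeta)=H[v](-\zeta_1,\zeta')<H[v](\zeta)\quad\text{for }\zeta\in U .
 \label{equation:Boundary}
\end{equation}
Lemma \ref{Lemma:Touching}\,(2) gives $\bar v=v$ in $U$, contradicting \eqref{equation:Boundary}.
\end{proof}

\appendix

\section{Generalization to weights that are not strictly log-convex}
\label{Appendix:Nonstrict}

If $\psi'$ is only nondecreasing, contact points can exist. We then need the angle comparison in a neighbourhood of a contact point, where it holds up to an error $O(w)$.

\begin{proof}[Proof of Theorem \ref{Theorem:General} in general] \ \\
Suppose that $\Sigma$ is not a centered sphere. We first show that $\Gamma$ is open. At a point of $\Gamma\cap P$ the inequality \eqref{equation:Boundary} holds with $\le$, by the same proof, and so $w\equiv0$.

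Now consider a point of $\Gamma\cap P^+$. For small $\zeta$ define $x,y\in\Sigma$ by $y=(\zeta,v(\zeta))$ and $Rx=(\zeta,\bar v(\zeta))$. All constants below are independent of $\zeta$ and of the rotation field $K$. By Taylor's formula, nonnegative functions $f$ with a uniform $C^2$ bound on a fixed interval about $0$ satisfy $|f'(0)|\le C\sqrt{f(0)}$. In particular $|Dw|\le C\sqrt w$, so the vectors $\nu(y)$, $R_*\nu(x)$ and $Du(Rx)$ agree in coordinates up to $O(\sqrt w)$. We apply the same estimate to $f(s)=-u(g_s^{-1}Rg_sx)$, which is nonnegative as in \eqref{equation:Rotation}. Here $f(0)\le w$ and
\[
 f'(0)=\langle Du(Rx),K(Rx)-R_*K(x)\rangle=\langle K,\nu\rangle(y)-\langle K,\nu\rangle(x)+O(\sqrt w).
\]
By \eqref{equation:m} we conclude that $m(x)\le m(y)+C\sqrt w$.

For small $\zeta$ we have $r(x)>t$ and $\sn(r(y))\le q\sn(r(x))$ with a fixed $q<1$. Hence $\sin\theta(x)\le q\sin\theta(y)+C\sqrt w$, and the inequality $(qa+b)^2\le a^2+b^2/(1-q^2)$ yields
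\[
 \cos^2\theta(y)\le\cos^2\theta(x)+Cw .
\]
By Lemma \ref{Lemma:Angle} and continuity $\cos\theta(x)$ has a positive lower bound, so $\cos\theta(y)\le\cos\theta(x)+Cw$. Since $0\le\psi'(r(y))\le\psi'(r(x))$, we arrive at
\[
 H[\bar v]-H[v]=\psi'(r(y))\cos\theta(y)-\psi'(r(x))\cos\theta(x)\le Cw ,
\]
and Lemma \ref{Lemma:Touching}\,(2) gives $w\equiv0$ near $0$. Thus $\Gamma$ is open, and $\Gamma=\Sigma$.

Let $x\in\Sigma\cap P^+$ and $y=Rx$. Now $H(x)=H(y)$, so $\psi'(r)\cos\theta$ takes the same value at $x$ and $y$. If $m(x)>0$, then $m(x)=m(y)$ gives $\cos\theta(x)>|\cos\theta(y)|$, which forces $\psi'(r(x))=\psi'(r(y))=0$. In any case $|D^\Sigma\log\rho|=\psi'(r)\sin\theta$ vanishes at $x$ and $y$. As $\Sigma$ meets $P$ orthogonally, $\Sigma\setminus P$ is dense in $\Sigma$, so $\rho$ is constant on $\Sigma$. Therefore $\psi'$ vanishes on the nondegenerate interval $r(\Sigma)$, and by monotonicity on $[0,\max_\Sigma r]$.

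So $\Sigma$ lies in a closed ball about $o$ on which $\rho$ is constant. It then has constant mean curvature, and is a geodesic sphere by the classical theorem of Aleksandrov \cite{Al56,Al62} recalled at the start of the introduction.
\end{proof}

\section{The differential inequality implies log-convexity}
\label{Appendix:Convexity}

For $\kappa=0$ the first assertion below is proved, by a different argument, in \cite[Appendix B]{JS}.

\begin{proposition}[Log-convexity of the weight] \ \\
Let $\kappa\le0$ and let $\rho=\exp(\psi(r))$ be a smooth weight with $\psi'\ge0$ and $A_\kappa\ge0$. Then $\psi''\ge0$. If $\rho$ is not constant near $o$, then $\psi''>0$ on $(0,\infty)$.
\label{Proposition:Convexity}
\end{proposition}

\begin{proof}
Since $(\cs/\sn)'=-1/\sn^2$, the definition \eqref{equation:A} gives
\[
 \left(\sn^{n+1}e^\psi\,\psi''\right)'=\sn^{n+1}e^\psi\left(A_\kappa+\Big(\frac{n+1}{\sn^2}-\kappa n\Big)\psi'\right).
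\]
The right-hand side is nonnegative, and positive where $\psi'>0$. Both claims follow by integration from $0$ to $r$.
\end{proof}

Finally, let $\kappa=0$ and let $\psi'\ge0$ be a smooth convex function on $[0,\infty)$ that vanishes exactly on $[0,1]$. Then $\rho$ is nonconstant, and each term of $A_0=\psi'''+\psi'\psi''+(n+1)(\psi'/r)'$ is nonnegative. Every sphere in the unit ball has constant $H_\rho\ne0$. So the exceptional case in Theorem \ref{Theorem:General} cannot be dropped, even under \eqref{equation:A}.

\end{document}
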